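\documentclass[leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmAp}{Theorem A$'$}
\newtheorem*{thmBp}{Theorem B$'$}
\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemm}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{constr}[thm]{Construction}
\newtheorem{recoll}[thm]{Recollections}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Dn}{\mathsf{D}}
\newcommand{\Pp}{\mathsf{P}}
\newcommand{\Xx}{\mathsf{X}}
\newcommand{\Gg}{\mathsf{G}}
\newcommand{\Kk}{\mathsf{K}}
\newcommand{\Pois}{\mathsf{Pois}}
\newcommand{\GC}{\mathrm{GC}}
\newcommand{\tk}{\mathfrak{t}}
\newcommand{\fk}{\mathfrak{f}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\dk}{\mathfrak{d}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cT}{\mathcal{T}}
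\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ad}{ad}

\title[Operads with the homology of $E_n$]{The Rational Classification of Operads with the Homology of $E_n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify, for every $n\geq 3$, the rational homotopy types of operads whose homology is the $n$-Poisson operad. Fresse and Willwacher proved that the little $n$-discs operad is the only one when $4\nmid n$. For $4\mid n$ they needed to assume the existence of an involution. We prove that for $4\mid n$ there are exactly two types, and we construct the second one from graphs. Its space of operations of arity $r$ is formal if and only if $r\leq n+1$. Thus an operad with the rational homology of $E_n$ is rationally an $E_n$-operad if and only if the single space of its operations of arity $n+2$ is formal. For $4\mid n$ no smaller arity suffices. The results hold with or without operations of arity zero.
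\end{abstract}

\maketitle

\section*{Introduction}
The little $n$-discs operad $\Dn_n$ is formal, so its rational homotopy type can be rebuilt from its homology, the $n$-Poisson operad $\Pois_n$. The intrinsic formality problem asks whether some other operad can have the same homology.

Fresse and Willwacher \cite[Theorems A and A$'$]{FW1} showed that, for unitary operads and $n\geq 3$, this cannot happen rationally unless $4\mid n$. For $4\mid n$ they found one possible obstruction, the loop graph $\gamma_{n+1}$ of Kontsevich's graph complex. They excluded it by assuming that the operad has an involution which changes the sign of the Poisson bracket. The homotopy automorphisms of the rationalization $\Dn_n^{\QQ}$ were computed afterwards in \cite{FTW1,FW2}. To our knowledge, the case $4\mid n$ without an involution has not been settled in the literature.

We settle it here. Intrinsic formality fails, there is exactly one counterexample, and we determine the exact arity in which its underlying spaces stop being formal. The involution hypothesis is thereby replaced by a necessary and sufficient condition on one space. We prove nothing about the case $n=2$, where the degree estimates that we use break down.

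\subsection*{Background}
We take rational coefficients throughout. An operad $\Pp$ in simplicial sets is \emph{unitary} if $\Pp(0)$ is contractible and \emph{non-unitary} if $\Pp(0)$ is empty. We treat the two cases in parallel, with the corresponding version of $\Dn_n$.

We say that $\Pp$ is \emph{of $n$-Poisson type} if the $\Pp(r)$, $r\geq 1$, are simply connected rational spaces and $H_*(\Pp)\cong H_*(\Dn_n)$ as Hopf operads. The rationalizations of the operads considered in \cite[Theorem A]{FW1} are of this type.

\subsection*{The topological statements}

\begin{thmA}
Let $n\geq 3$. In both the unitary and the non-unitary case, the operads of $n$-Poisson type form one weak-equivalence class if $4\nmid n$, and exactly two classes if $4\mid n$. The two classes are those of $\Dn_n^{\QQ}$ and of the operad $\Xx_n$ of Construction~\ref{exotic}.
\end{thmA}

The unitary case with $4\nmid n$ is the theorem of \cite{FW1}. The next statement tells the two classes apart.

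\begin{thmB}
Let $4\mid n$, $n\geq 4$, and let $\Pp$ be of $n$-Poisson type. The spaces $\Pp(r)$ are formal for $1\leq r\leq n+1$, and the following conditions are equivalent:
\begin{enumerate}
\item[(a)] $\Pp$ is weakly equivalent to $\Dn_n^{\QQ}$ as an operad;
\item[(b)] the space $\Pp(n+2)$ is formal;
\item[(c)] the space $\Pp(r)$ is formal for some $r\geq n+2$;
\item[(d)] for some $r\geq n+2$, the space $\Pp(r)$ has a self-equivalence which acts on $H^{n-1}$ by a scalar $\lambda\neq 1$.
\end{enumerate}
\end{thmB}

The involution of \cite{FW1} gives (d) with $\lambda=-1$. In (d), however, the map need not have finite order and need not respect any part of the operad structure. Theorem B also shows that the cohomology algebra of the configuration space of $r\geq n+2$ points in $\mathbb{R}^n$ is not intrinsically formal when $4\mid n$. For comparison, Salvatore \cite{Sa} proved intrinsic formality for $r\leq n$.

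\subsection*{The algebraic statements}
In the language of \cite{FW1}, the result reads as follows.

\begin{thmAp}
Let $4\mid n$, $n\geq 4$. Up to weak equivalence, there are exactly two Hopf $\Lambda$-cooperads $\Kk$ in cochain graded dg-modules over $\QQ$ with $H^*(\Kk)\cong\Pois_n^c$. Such a $\Kk$ is weakly equivalent to $\Pois_n^c$ if and only if the commutative dg-algebra $\Kk(n+2)$ is formal.
\end{thmAp}

Let $\tk_r$ be the Drinfeld--Kohno Lie algebra. The first obstruction to the formality of the space $\Xx_n(r)$ is a class $o_r\in H^n(\tk_r;\tk_r)$. Most of our work goes into the following statement.

\begin{thmBp}
Let $4\mid n$, $n\geq 4$. The class $o_r$ is non-zero if and only if $r\geq n+2$.
\end{thmBp}

\subsection*{Plan and contents of the paper}
In \S\ref{background} we recall the results that we use, and we express the classification problem through the filtered models of Halperin and Stasheff \cite{HS}. In \S\ref{derivations} we prove that there are at most two types, and we treat the arities $r\leq n+1$. In \S\ref{graphs} we construct $\Xx_n$ and compute a cocycle for $o_r$. The construction twists the graph operad by a Maurer--Cartan element, a technique that we take from \cite{W,KW}. In \S\ref{nonvanishing} we prove that $o_r\neq 0$ for $r\geq n+2$. We assemble the proofs in \S\ref{recap}. An appendix checks that filtered models exist for diagrams.

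\setcounter{section}{-1}
\section{Background and the statement of the classification problem}\label{background}
A dg-algebra is a unital, graded commutative, $\ZZ$-graded algebra over $\QQ$ with a differential of degree $+1$.

\begin{recoll}[Operads as diagrams]\label{diagrams}
Let $\cT$ be the dendroidal category of trees in the unitary case, and its full subcategory of trees without nullary vertices in the non-unitary case. The nerve of $\Pp$ is the presheaf $T\mapsto\prod_{v\in T}\Pp(|v|)$ on $\cT$. On operads with $\Pp(1)$ contractible, the nerve induces weak equivalences of derived mapping spaces, where presheaves carry the objectwise weak equivalences (see \cite{CM}, and \cite[\S 2.3]{HKK} for one-coloured operads).

Applying Sullivan's functor $\Omega^*$ to the nerve gives a diagram of dg-algebras $K_{\Pp}$ on $\cT$, as in \cite{BH}. The functor $\Omega^*$ is homotopically fully faithful on simply connected rational spaces of finite type \cite{BG}. Hence, for operads of $n$-Poisson type,
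\[
\Map^h(\Pp,\Pp')\simeq\Map^h(K_{\Pp'},K_{\Pp}).
\]
In particular, $\Pp$ and $\Pp'$ are weakly equivalent if and only if $K_{\Pp}$ and $K_{\Pp'}$ are.

We write $H_n$ for the cohomology diagram of $\Dn_n$. The formality theorem \cite[Theorem B]{FW1} gives $K_{\Dn_n}\simeq H_n$. The algebras $H_n(T)$ are generated in degree $n-1$. We give their part of degree $w(n-1)$ the \emph{weight} $w$.
\end{recoll}

\begin{recoll}[Arnold algebras and Drinfeld--Kohno Lie algebras]\label{arnold}
Let $n$ be even and let $V$ be a finite set. The algebra $A(V)=H^*(\Dn_n(V))$ has odd generators $\omega_{ab}=\omega_{ba}$, with $\omega_{aa}=0$, and relations
\[
\omega_{ab}\omega_{bc}+\omega_{bc}\omega_{ca}+\omega_{ca}\omega_{ab}=0.
\]
It has dimension $|V|!$, and its part $A^j(V)$ of weight $j$ vanishes for $j\geq |V|\geq 1$. It is a free $A(V\setminus a)$-module with basis $1$ and the $\omega_{ab}$, $b\neq a$. We may identify $\omega_{ab}$ with the form $d\log(z_a-z_b)$.

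The Lie algebra $\tk_V$ has generators $t_{ab}=t_{ba}$ of weight one, for $a\neq b$. The relations are $[t_{ab},t_{cd}]=0$ and $[t_{ab},t_{ac}+t_{bc}]=0$ for distinct indices. For $S\subset V$, let $p_S:\tk_V\to\tk_S$ be the projection which kills the generators with an index outside $S$. The kernel of $p_{V\setminus a}$ is the free Lie algebra on the $t_{ab}$.

The algebra $A(V)$ is Koszul dual to $\tk_V$ \cite{Ko}. This has two consequences. First, the cohomology $H^j(\tk_V;M)$ of a module $M$ is computed by the complex
\[
A^j(V)\otimes M,\qquad \partial(\mu\otimes y)=\sum_{\{a,b\}}\omega_{ab}\,\mu\otimes t_{ab}\,y.
\]
Second, the minimal model of $A(V)$ is the Chevalley--Eilenberg algebra $\cM(V)$ of $\tk_V$. Its generators of weight $w$ have degree $w(n-2)+1$.
\end{recoll}

\begin{recoll}[Graph homology]\label{graphhomology}
The complex $\GC_N^2$ consists of series of connected graphs whose vertices are at least bivalent \cite[\S 2.2]{FW1}. A graph with $v$ vertices and loop order $g$ has homological degree $g(N-1)-v+1$. By \cite[Proposition 3.4]{W}, the homology in loop order one has a basis of loop graphs $\gamma_l$, of degree $N-l$, with $l\equiv 2N+1\pmod 4$. The homology in loop order $g\geq 2$ comes from graphs whose vertices are at least trivalent. These satisfy $1\leq v\leq 2g-2$, so their degree $i$ satisfies
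\begin{equation}\label{range}
g(N-3)+3\leq i\leq g(N-1).
\end{equation}
We use the following computation, valid for $N\geq 3$ and $i\geq 1$:
\begin{equation}\label{aut}
\pi_i\bigl(\Map^h(\Dn_N^{\QQ},\Dn_N^{\QQ}),\mathrm{id}\bigr)\cong H_i(\GC_N^2).
\end{equation}
See \cite[Corollary 5]{FTW1} and \cite[Theorem 1]{FW2}. It holds in both the unitary and the non-unitary case (\cite[\S 7]{FW2}, \cite[\S 2.2]{HKK}).
\end{recoll}

\begin{constr}[The classification problem]\label{problem}
By killing cycles we choose a resolution $\rho:(R,d)\to H_n$ of the following form. The diagram of graded algebras $R$ is free on generators $x\in R(T_x)$. Each generator has a weight $w\geq 1$, a resolution degree $h\geq 0$, and the degree $w(n-1)-h$. The differential preserves $w$ and lowers $h$ by one. The map $\rho$ is a weight-preserving quasi-isomorphism. The diagram $R$ is projectively cofibrant.

Let $\dk_g$ be the complex of natural derivations of $R$ which lower the weight by $g$. A \emph{twisted differential} is a derivation of degree one and square zero of the form
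\[
D=d+\theta_1+\theta_2+\cdots,\qquad\theta_g\in\dk_g.
\]
By Proposition~\ref{filtered}, every diagram with cohomology $H_n$ is weakly equivalent to some $(R,D)$. So we have to classify twisted differentials.
\end{constr}

\section{From derivations to a single obstruction class}\label{derivations}

\subsection*{The upper bound}
Homotopy groups of mapping spaces do not see $H^1(\dk_g)$ directly. They do after we raise the dimension.

\begin{prop}\label{vanishing}
Let $n\geq 3$.
\begin{enumerate}
\item[(a)] We have $H^e(\dk_g)=0$ if $g\geq 2$ and $e>-g(n-3)-3$.
\item[(b)] The space $H^1(\dk_1)$ is zero if $4\nmid n$, and has dimension at most one if $4\mid n$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $N\equiv n\pmod 2$ be large. Raise the degree of the elements of weight $w$ by the even number $w(N-n)$. This turns $R$ into a cofibrant resolution $R_N$ of $H_N$, and it lowers the degrees in $\dk_g$ by $g(N-n)$.

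Composition with $\rho$ is a quasi-isomorphism from $\dk_g$ onto the direct summand of $\Der(R_N,H_N)$ which lowers the weight by $g$. For $i\geq 2$ we have
\[
H^{-i}\Der(R_N,H_N)=\pi_i(\Map(R_N,H_N),\rho),
\]
since both sides classify the lifts of $\rho$ to the square-zero extension $H_N\otimes H^*(S^i)$. By \S\ref{diagrams} and \eqref{aut}, we obtain an embedding of groups
\[
H^e(\dk_g)\hookrightarrow H_i(\GC_N^2),\qquad i=g(N-n)-e.
\]

In case (a), we have $(g-1)(N-1)<i<g(N-3)+3$ for $N$ large. There is no graph homology in this degree, by \eqref{range} and because the loop graphs have degree at most $N-1$.

In case (b), we have $i=N-n-1<2N-3$, so only $\gamma_{n+1}$ can contribute. It does so when $n+1\equiv 2N+1\equiv 2n+1\pmod 4$, that is, when $4\mid n$.
\end{proof}

\begin{prop}\label{atmosttwo}
The operads of $n$-Poisson type form at most one weak-equivalence class if $4\nmid n$, and at most two if $4\mid n$.
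\end{prop}

\begin{proof}
The equation $D^2=0$ reads $[d,\theta_g]=-\sum_{i+j=g}\theta_i\theta_j$. Thus $\theta_1$ is a cocycle. If $D$ and $D'$ have the same terms of index less than $g$, then $\theta_g-\theta'_g$ is a cocycle. Conjugation by $\exp(\xi)$, for $\xi\in\dk_g$ of degree zero, subtracts $[d,\xi]$ from $\theta_g$ and leaves the earlier terms unchanged.

Since $H^1(\dk_g)=0$ for $g\geq 2$, two twisted differentials with the same class $[\theta_1]$ are conjugate. The infinite composite of conjugations makes sense because the $g$th one is the identity in weights less than $g$.

Finally, conjugation by the automorphism which multiplies weight $w$ by $\lambda^{-w}$ multiplies $\theta_1$ by $\lambda\in\QQ^{\times}$. So the number of classes is at most the number of orbits of $\QQ^{\times}$ on $H^1(\dk_1)$.
\end{proof}

\subsection*{The obstruction in one arity}
From now on we assume $4\mid n$. We fix $r\geq 1$ and write $A=A(r)$ and $\cM=\cM(r)$. We need an explicit form of the first obstruction of \cite{HS}.

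\begin{constr}[The class $o(B)$]\label{oclass}
A \emph{filtered model} of $A$ consists of a dg-algebra $(B,D)$ with a multiplicative weight grading $B=\bigoplus_{w\geq 0}B_w$, and of a weight-preserving quasi-isomorphism $\rho:(B,d)\to A$. Here we require $D=d+\theta_1+\cdots$, where $d$ preserves the weight and $\theta_g$ lowers it by $g$. The spectral sequence of the weight filtration degenerates, because $A$ lives in degrees divisible by $n-1\geq 3$. It gives a natural isomorphism of algebras $H^*(B,D)\cong A$.

Choose a weight-preserving lift $\varphi:\cM\to(B,d)$ of the canonical map $\cM\to A$. Then $\rho\theta_1\varphi$ is a cocycle of degree one in $\Der(\cM,A)$. Restriction to generators identifies this complex, up to signs and completion, with $(A\otimes\tk_r,\partial)$. A derivation of degree one which lowers the weight by $g$ corresponds to a cochain of degree
\begin{equation}\label{degreej}
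j=2+g(n-2)
\end{equation}
with values in the part of $\tk_r$ of weight $j+g$. We set
\[
o(B)=[\rho\theta_1\varphi]\in H^n(\tk_r;\tk_r).
\]

We record an observation for repeated use. Let $\xi:\cM\to\ker\rho$ be a derivation along $\varphi$. Then $\rho\theta_1\xi$ is a derivation, and since $\rho\theta_1d=-\rho d\theta_1=0$,
\begin{equation}\label{homotopy}
\rho\theta_1[d,\xi]=\pm(\rho\theta_1\xi)d\quad\text{is a coboundary.}
\end{equation}
Two lifts are joined by a polynomial homotopy $\varphi_t$ over $A$, with $\frac{d}{dt}\varphi_t=[d,\xi_t]$ and $\rho\xi_t=0$. So $o(B)$ does not depend on $\varphi$.
\end{constr}

\begin{lemm}\label{invariance}
If two filtered models $B$ and $B'$ are joined by quasi-isomorphisms which induce the identity of $A$, then $o(B)=o(B')$. In particular, $o(B)=0$ if $B$ is formal, or if $B$ has a self-equivalence acting on $H^{n-1}$ by a scalar $\lambda\neq 1$.
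\end{lemm}

\begin{proof}
Proposition~\ref{filtered}, applied to a one-point category, gives a twisted differential $D^{\cM}$ on $\cM$ and a quasi-isomorphism $f:(\cM,D^{\cM})\to(B,D)$ inducing the identity of $A$. The source is cofibrant, so it has a similar map to $B'$. It suffices to show that the existence of $f$ implies $o(\cM,D^{\cM})=o(B)$.

We first arrange that $f$ does not raise weights. Suppose this holds on the generators of weight less than $w$, and let $x$ be a generator of weight $w$. Then $f(x)$ is a cocycle in $B/B_{\leq w}$, of degree $w(n-2)+1\leq w(n-1)$. This quotient has no cohomology in such degrees. Hence $f(x)=y+Dz$ with $y\in B_{\leq w}$. By homotopy extension we may replace $f(x)$ by $y$ without changing $f$ on the earlier generators.

We can now write $f=f_0+f_1+\cdots$, where $f_g$ lowers the weight by $g$. The map $f_0$ is a lift as in \S\ref{oclass}, and $\rho f_1$ is a derivation. The equation $Df=fD^{\cM}$ gives
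\[
\rho\theta_1f_0-\rho f_0\theta_1^{\cM}=(\rho f_1)d,
\]
which proves the first assertion.

If $B$ is formal, we compare it with $B'=A$, after correcting the equivalence by an automorphism of $A$. If we multiply $\rho$ by $\lambda^w$ in weight $w$, then $o(B)$ is multiplied by $\lambda^{-1}$. A self-equivalence as in the statement therefore forces $o(B)=\lambda\,o(B)$.
\end{proof}

\begin{prop}\label{lowarity}
Let $D$ be a twisted differential on $R$, and let $B$ be the value of $(R,D)$ on the corolla with $r\leq n+1$ inputs. Then $B$ is formal.
\end{prop}

\begin{proof}
The algebra $(B,d)$ is a cofibrant resolution of $A$. So $\theta\mapsto\rho\theta\varphi$ is a quasi-isomorphism $\Der(B,B)\to\Der(\cM,A)$ for each weight shift $g$. For $g\geq 2$, the degree \eqref{degreej} is larger than $n$, hence $A^j=0$. By the conjugation argument of Proposition~\ref{atmosttwo}, it is enough to show that $o(B)=0$. This is clear for $r\leq n$, so we assume $r=n+1$.

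The formula $\iota(\omega_{ab})=1$ defines a derivation of $A(V)$ of degree $1-n$. It defines a natural derivation of $H_n$, because the structure maps of this diagram send each generator $\omega_{ab}$ to a generator. Lift it to a cocycle $\tilde\iota\in\dk_1$ with $\rho\tilde\iota=\iota\rho$. The cocycle $[\tilde\iota,\theta_1]\in\dk_2$ has degree $2-n>3-2n$. It is a coboundary by Proposition~\ref{vanishing}(a).

Let $c=\rho\theta_1\varphi\in A^n\otimes\tk_r$. On the generators of $\cM$ we have
\[
\rho[\tilde\iota,\theta_1]\varphi=(\iota\otimes 1)c+\rho\theta_1\tilde\iota\varphi.
\]
Contraction with the central element $\sum t_{ab}$ is a cocycle $\iota_{\cM}\in\Der(\cM,\cM)$ which lifts $\iota$ and sends generators to constants. Since $\ker\rho$ is acyclic, $\tilde\iota\varphi=\varphi\iota_{\cM}+[d,\xi]$ for some derivation $\xi$ with $\rho\xi=0$. By \eqref{homotopy}, it follows that $(\iota\otimes 1)c$ is a coboundary.

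Put $\varpi=\sum_{\{a,b\}}\omega_{ab}$. We have $\varpi c=0$, because $A^{n+1}=0$. Applying $\iota$ gives $\binom{r}{2}c=\varpi\cdot(\iota\otimes 1)c$. Hence $c$ is a coboundary.
\end{proof}

\section{The twisted graph operad}\label{graphs}

\subsection*{The construction}

\begin{recoll}[The graph cooperad]\label{graphcooperad}
Let $\Gg$ be the Hopf cooperad predual to the graph operad $\mathsf{Graphs}_n^2$ of \cite[\S 2.2]{FW1}, taken without tadpoles. The dg-algebra $\Gg(V)$ is spanned by graphs with the set $V$ of external vertices and with internal vertices of valence at least two. Each component must contain an external vertex. A graph with $e$ edges and $v$ internal vertices has degree $(n-1)e-nv$ and weight $e-v$.

The algebra $\Gg(V)$ is free on the internally connected graphs, which have positive weight. The differential $d$ contracts edges. The quasi-isomorphism $\rho:\Gg(V)\to A(V)$ sends the edge $ab$ to $\omega_{ab}$ and kills the graphs with internal vertices.

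The Lie dg-algebra $\GC_n^2$, also taken without tadpoles, acts on the graph operad by operadic derivations (\cite{W}, see also \cite[\S\S 5, 7]{FW2}). The formula is
\begin{equation}\label{action}
\gamma\cdot\Gamma=\gamma^{\circ}\circ_1\Gamma\pm\sum_{a\in V}\Gamma\circ_a\gamma^{\circ}\pm\Gamma\bullet\gamma.
\end{equation}
Here $\gamma^{\circ}$ is the sum of the ways of making one vertex of $\gamma$ external, and $\Gamma\bullet\gamma$ inserts $\gamma$ into the internal vertices of $\Gamma$.

We only use the Lie dg-subalgebra $\mathfrak{g}\subset\GC_n^2$ of graphs without a cut vertex. It is a subalgebra because the terms of a bracket which have a cut vertex are one-point unions, and these cancel. For $\gamma\in\mathfrak{g}$, the graphs in $\gamma^{\circ}$ are internally connected. The transpose of each term of \eqref{action} then contracts or removes a subgraph of a single internally connected component. So the transposed action on $\Gg(V)$ is by algebra derivations. It commutes with adding isolated external vertices, and a graph of loop order $g$ lowers the weight by $g$.

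The homology of $\mathfrak{g}$ in loop order $g\geq 2$ still lies in the range \eqref{range}, with $N=n$. The proof of \cite[Proposition 3.4]{W} applies: one filters by the number of vertices of valence at least three, and the subdivisions of an edge form a complex whose homology is spanned by the undivided edge.
\end{recoll}

\begin{constr}[The operad $\Xx_n$]\label{exotic}
Since $4\mid n$, the loop $m_1=\gamma_{n+1}$ is a non-zero cycle of homological degree $-1$ in $\mathfrak{g}$. We extend it to a Maurer--Cartan element $m=m_1+m_2+\cdots$, with $m_g$ of loop order $g$. The obstruction to finding $m_g$ is the cycle $\frac12\sum_{i+j=g}[m_i,m_j]$. It has degree $-2$, so it is a boundary by \eqref{range}.

Adding the action of $m$ to $d$ gives a dg Hopf cooperad $\Gg^m$, with $\Gg^m(0)=\QQ$. Each $\Gg^m(r)$ is a filtered model of $A(r)$, and $H^*(\Gg^m)\cong H^*(\Dn_n)$ as Hopf cooperads. The algebra $\Gg^m(r)$ is cofibrant, since its differential lowers the number of edges. Therefore the spaces
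\[
\Mor(\Gg^m(r),\Omega^*(\Delta^{\bullet}))
\]
are simply connected rational spaces with the models $\Gg^m(r)$. They form a unitary operad of $n$-Poisson type.

Let $\Xx_n$ be the suboperad of the simplices whose restrictions to arity one all equal the unit. Then $\Xx_n(0)=\Xx_n(1)=*$. This amounts to replacing $\Gg^m(r)$ by $\Gg^m(r)\otimes_{\Gg^m(1)^{\otimes r}}\QQ$. It does not change the homotopy type, because $\Gg^m(1)^{\otimes r}\to\Gg^m(r)$ is a cofibration and $\Gg^m(1)\simeq\QQ$. In the non-unitary case we discard arity zero. We set
\[
o_r=o(\Gg^m(r)).
\]
\end{constr}

\subsection*{The obstruction cocycle}

\begin{recoll}[Special derivations]\label{special}
We recall from \cite{AT} that an element $u\in\tk_V$ determines a family $(u_a)_{a\in V}$ of Lie polynomials in variables $x_a$, and a derivation $x_a\mapsto[x_a,u_a]$. The non-zero components of $u=t_{ab}$ are $u_a=x_b$ and $u_b=x_a$. In general,
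\[
[u,v]_a=u(v_a)-v(u_a)+[u_a,v_a].
\]
Write $u(a_0,\dots,a_l)$ for the coefficient of the word $x_{a_1}\cdots x_{a_l}$ in $u_{a_0}$. It depends only on $p_S(u)$, where $S=\{a_0,\dots,a_l\}$. The identity $\sum_a[x_a,u_a]=0$ says that these coefficients are invariant under cyclic rotation of $(a_0,\dots,a_l)$.

The divergence of \cite{AT} is the sum of the cyclic words $x_{a_0}\cdots x_{a_l}$ with coefficients $u(a_0,\dots,a_l,a_0)$. It is a Lie cocycle which vanishes on the $t_{ab}$, hence on $\tk_V$. For distinct $a_0,\dots,a_l$, this gives
\begin{equation}\label{div}
\sum_{i=0}^{l}u(a_i,\dots,a_l,a_0,\dots,a_i)=0.
\end{equation}

We use the same notation for $u\in A(V)\otimes\tk_V$, with coefficients in $A(V)$. Then
\[
(\partial u)_a=\sum_{\{b,c\}}\omega_{bc}\,t_{bc}(u_a)+\sum_b\omega_{ab}[x_b,u_a]-\sum_b\omega_{ab}[x_b,u_b].
\]
Taking coefficients, with indices modulo $l+1$, we get
\begin{equation}\label{wordd}
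(\partial u)(a_0,\dots,a_l)=\sum_{i=0}^{l}(\omega_{a_{i-1}a_i}-\omega_{a_ia_{i+1}})\,u(a_0,\dots,\widehat{a_i},\dots,a_l).
\end{equation}
The first two sums give the terms $i\geq 1$. The third gives the term $i=0$, by cyclic invariance.
\end{recoll}

\begin{prop}\label{cocycle}
The classes $o_r$ are represented by cocycles $c_V\in A^n(V)\otimes\tk_V$, of weight $n+1$ in $\tk_V$, which are compatible with bijections and satisfy $(1\otimes p_S)c_V=c_S$. There is a constant $\kappa\neq 0$ such that, for distinct letters $a_i$,
\[
c_V(a_0,\dots,a_{n+1})=0,\qquad c_V(a_0,\dots,a_n,a_0)=\kappa\,\omega_{a_0a_1}\cdots\omega_{a_0a_n}.
\]
\end{prop}

\begin{proof}
The graphs whose internal vertices are at least trivalent span a dg-subalgebra of $(\Gg(V),d)$, which is still quasi-isomorphic to $A(V)$. We choose $\varphi$ with values in it. Let $\mathsf{CG}(V)$ be the complex dual to its indecomposables.

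\v Severa and Willwacher \cite[\S\S 3, 5]{SW} prove that $H(\mathsf{CG}(V))=\tk_V$, and the transpose of the linear part of $\varphi$ induces this identification. They also show that the special derivation of a cycle is obtained by keeping its trivalent trees. For such a tree, $u_a$ is the sum of the Lie words obtained by rooting it at a leg attached to $a$. (They take $n=2$; the even case differs by a regrading.)

A generator of $\cM(V)$ of weight $n+1$ is sent by $\varphi$ to a combination of graphs with $n$ internal vertices and $2n+1$ edges. We compute $\rho\theta_1$ on such a graph, where $\theta_1$ is the transpose of \eqref{action} for $\gamma=\gamma_{n+1}$. The first term of \eqref{action} only produces graphs with bivalent internal vertices, so it does not contribute. The third needs $n+1$ internal vertices. The second contributes only if all internal vertices lie on a cycle through one external vertex $a_0$, with no chord. This cycle has $n+1$ edges. By trivalence, the other $n$ edges join the successive internal vertices to external vertices $a_1,\dots,a_n$. Call this tree $\Gamma(a_0;a_1,\dots,a_n)$. Its contraction gives a multiple of $\omega_{a_0a_1}\cdots\omega_{a_0a_n}$, so the $a_i$ must be distinct. The multiple is then non-zero: the cycle is unique, and $\gamma_{n+1}^{\circ}\neq 0$ because $\gamma_{n+1}\neq 0$.

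In particular $\rho\theta_1$ vanishes on the decomposable graphs of this bidegree. Since $\rho\theta_1d=0$, it defines an element of $A^n(V)\otimes\mathsf{CG}(V)$ which is a cycle in the second factor. Its class in $A^n(V)\otimes\tk_V$ is $c_V=\rho\theta_1\varphi$. This description is compatible with bijections and with the maps $p_S$.

Every tree that occurs has a repeated letter, which gives the first formula. The word $(a_0,\dots,a_n,a_0)$ occurs in the tree $\Gamma(a_0;a_1,\dots,a_n)=\pm\Gamma(a_0;a_n,\dots,a_1)$ with coefficient $\pm1$, and it occurs in none of the others. This gives the second formula. By equivariance, $\kappa$ does not depend on the letters.
\end{proof}

\section{The non-vanishing of the obstruction}\label{nonvanishing}
We proceed in three steps. If $c_r$ is a coboundary for one $r\geq n+2$, then it is so for all larger $r$. In that case it has primitives which are compatible with the maps $p_S$. Such primitives cannot exist.

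\subsection*{A vanishing theorem for Drinfeld--Kohno Lie algebras}
In degree one, the next statement is in the spirit of Ihara's injectivity theorem for automorphisms of pure braid groups \cite{I}. Step 1 of the proof was suggested by the non-resonance theorem of \cite{CDO}, and it uses the decomposition by partitions of \cite{T}.

\begin{thm}\label{kernel}
Let $0\in V$ and $\fk=\ker(\tk_V\to\tk_{V\setminus 0})$. Then $H^j(\tk_V;\fk)=0$ for $j\leq |V|-3$.
\end{thm}

\begin{proof}
We use induction on $|V|$. There is nothing to prove for $|V|\leq 2$. All the complexes below split into finite-dimensional ones, indexed by the weight in the module minus $j$. So all filtration arguments converge.

Choose $a\in V\setminus 0$ and put $V'=V\setminus a$, $L=V\setminus\{0,a\}$ and $x_u=t_{0u}$. Let $\fk'$ be the free Lie algebra on the $x_u$, $u\in L$, and let $\kk=\ker(\fk\to\fk')$. By Lazard elimination, $\kk$ is a free Lie algebra, and $y\mapsto\ad(y)x_a$ identifies $U\fk'$ with $W=\kk/[\kk,\kk]$. The defining relations show that $\tk_V$ acts on $W$ as follows, for $u,v\in L$:
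\begin{itemize}
\item $t_{0a}$ acts by zero;
\item $t_{0u}$ acts by $y\mapsto x_uy$, and $t_{au}$ acts by $y\mapsto -yx_u$;
\item $t_{uv}$ acts by the derivation which extends its action on $\fk'$.
\end{itemize}

\emph{Step 1: $H^j(\tk_V;W)=0$ for $j<|L|$.} Filter $W$ by the weight minus the Poincar\'e--Birkhoff--Witt degree. The associated graded module is the symmetric algebra on $\fk'$, on which the $t_{uv}$ act by zero. It is free over $\QQ[x_u:u\in L]$. So it suffices to treat the complex
\[
A(V)\otimes\QQ[x_u:u\in L],\qquad\partial=\sum_{u\in L}(\omega_{0u}-\omega_{au})\otimes x_u.
\]

Give $A(V)$ the increasing filtration in which $\omega_{uv}$ has degree $1$, the elements $\omega_{0u}$ and $\omega_{au}$ have degree $0$, and $\omega_{0a}$ has degree $-1$. The associated graded algebra satisfies the Arnold relations on $L$, and
\[
\omega_{uv}(\omega_{0u}-\omega_{0v})=\omega_{uv}(\omega_{au}-\omega_{av})=\omega_{0u}\omega_{au}=0.
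\]
It is therefore a quotient of
\[
\Lambda[\omega_{0a}]\otimes\bigoplus_{\pi}\bigotimes_{C\in\pi}\bigl(A^{|C|-1}(C)\otimes E_C\bigr).
\]
Here $\pi$ runs over the partitions of $L$, and $E_C$ has the basis $1,\omega_{0u},\omega_{au}$ for any $u\in C$. This space has dimension
\[
2\sum_{\pi}\prod_{C\in\pi}3\,(|C|-1)!=2\cdot 3\cdots(|L|+2)=|V|!,
\]
so it is equal to the associated graded algebra.

On the summand of $\pi$, the differential is $\sum_C e_C\otimes x_C$, where $e_C=\omega_{0u}-\omega_{au}\in E_C$ and $x_C=\sum_{u\in C}x_u$. The $x_C$ are linearly independent. Each complex $E_C\otimes\QQ[x_C]$ has cohomology only in degree one. By the K\"unneth formula, the cohomology lies in degrees at least $\sum_C(|C|-1+1)=|L|$.

\emph{Step 2: $H^j(\tk_V;\kk)=0$ for $j<|L|$.} The quotients of the lower central series of $\kk$ are direct summands of the modules $W\otimes W^{\otimes(k-1)}$, $k\geq 1$. Filtering by the weight of the second factor makes the action on this factor trivial. We then apply Step 1.

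\emph{Step 3.} Let $j\leq|V|-3$. By Step 2, the map $H^j(\tk_V;\fk)\to H^j(\tk_V;\fk')$ is injective. We show that it is zero. The basis of $A(V)$ over $A(V')$ gives
\[
H^j(\tk_V;\fk')=H^j(\tk_{V'};\fk')\oplus H^{j-1}(\tk_{V'};\fk')^{\oplus|V'|},
\]
and the second summand vanishes by induction. So every class in $H^j(\tk_V;\fk)$ has a representative $y+z$, where $y\in A^j(V')\otimes\fk'$ is a cocycle for $\tk_{V'}$ and $z\in A^j(V)\otimes\kk$. Let $\bar z$ be the image of $z$ in $A(V)\otimes W$. Modulo $[\kk,\kk]$, the cocycle equation is
\[
-\omega_{0a}\,y+\sum_{u\in L}\omega_{au}[t_{au},y]+\partial\bar z=0,
\]
where the first term uses the inclusion $\fk'\subset U\fk'=W$.

Apply the residue $\Res:A(V)\to A(V')$ along $z_a=z_0$. The middle sum has no pole there. Since $t_{0a}$ acts by zero, $\Res\partial\bar z=-\partial'\Res\bar z$, where
\[
\partial'=\sum_{\{u,v\}\subset L}\omega_{uv}\otimes t_{uv}+\sum_{u\in L}\omega_{0u}\otimes(t_{0u}+t_{au}).
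\]
The element $t_{0u}+t_{au}$ acts by the commutator with $x_u$. Thus $\partial'$ is the differential of $A(V')\otimes U\fk'$ for the adjoint action, and $y=-\partial'\Res\bar z$. The module $\fk'$ is a direct summand of $U\fk'$, by the Poincar\'e--Birkhoff--Witt theorem. Hence $y$ is a coboundary in $A(V')\otimes\fk'$.
\end{proof}

\subsection*{Compatible primitives}

\begin{prop}\label{natural}
Suppose that $o_r=0$ for some $r\geq n+2$. Then there are elements $b_S\in A^{n-1}(S)\otimes\tk_S$ of weight $n$ in $\tk_S$, for $1\leq|S|\leq n+2$, which are compatible with bijections and satisfy
\[
\partial b_S=c_S,\qquad(1\otimes p_{S'})b_S=b_{S'}\quad\text{for }S'\subset S.
\]
\end{prop}

\begin{proof}
The image of $o_{r+1}$ in $H^n(\tk_{r+1};\tk_r)$ is the pullback of $o_r$. The map from $H^n(\tk_{r+1};\tk_{r+1})$ to this group is injective by Theorem~\ref{kernel}, since $n\leq(r+1)-3$. So $o_{r+1}=0$, and we may assume $r\geq 3n$. Put $V=\{1,\dots,r\}$. By averaging, choose a $\Sigma_r$-invariant $b$ of weight $n$ with $\partial b=c_V$.

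For $S\subset V$, the element $(1\otimes p_S)b$ is a primitive of $c_S$, but its coefficients may involve the points outside $S$. We remove this dependence by interpolation.

Let $\nu=(\nu_a)_{a\in S}$ be positive integers with sum at most $r$. Choose disjoint subsets $C_a\subset V$ with $a\in C_a$ and $|C_a|=\nu_a$. Define an algebra map $q_{\nu}:A(V)\to A(S)$ by sending $\omega_{uv}$ to $\omega_{aa'}$ if $u\in C_a$ and $v\in C_{a'}$, and to zero if $u$ or $v$ lies in no $C_a$. It respects the Arnold relations and is the identity on $A(S)$. Hence
\[
b_S(\nu)=(q_{\nu}\otimes p_S)b\quad\text{satisfies}\quad\partial b_S(\nu)=c_S.
\]

By invariance, $(1\otimes p_S)b$ is a linear combination of sums $\sum_{j}j_*\mu\otimes y$. Here $\mu$ is a monomial of weight $n-1$ on a set $S\sqcup I$ in which every element of $I$ occurs, and $j$ runs over the injections $I\to V\setminus S$. In particular $|I|\leq 2n-2$. With the notation $(x)_k=x(x-1)\cdots(x-k+1)$, we have
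\begin{equation}\label{interpolation}
q_{\nu}\Bigl(\sum_jj_*\mu\Bigr)=\sum_{f:I\to S}\ \prod_{a\in S}(\nu_a-1)_{|f^{-1}(a)|}\ f_*\mu.
\end{equation}
So $b_S(\nu)$ does not depend on the sets $C_a$, and it is a polynomial in $\nu$ of degree at most $2n-2$. Such a polynomial is determined by its values on the admissible $\nu$, because $r\geq|S|+2n-2$. We define $b_S$ as its value at $\nu=0$. Then $\partial b_S=c_S$, and the $b_S$ are compatible with bijections.

Let $S'=S\setminus e$. We compute $(1\otimes p_{S'})b_S(\nu)$ by applying $q_{\nu}$ to the expansion of $(1\otimes p_{S'})b$. The injections may now take any value in $C_e$. We obtain \eqref{interpolation} with $(\nu_e)_{|f^{-1}(e)|}$ as the factor of index $e$. At $\nu_e=0$, only the maps $f:I\to S'$ survive, and we recover the polynomial which defines $b_{S'}$.
\end{proof}

\subsection*{The reduction to cyclic cohomology}
We now turn the equation $\partial b_S=c_S$ into an equation in the cyclic bicomplex of the group $\ZZ$. Lemma~\ref{cyclic} is an instance of Connes' periodicity (see \cite[Chapter 2]{L}).

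\begin{constr}[Functions on injective tuples]\label{functions}
Let $\cF^l$ be the space of $\QQ$-valued functions of $l+1$ distinct integers $(z_0,\dots,z_l)$ which are invariant under simultaneous translation. For $f\in\cF^{l-1}$, let $d^if\in\cF^l$ be obtained by omitting $z_i$. Put
\[
\delta=\sum_{i=0}^l(-1)^id^i,\qquad\delta'=\sum_{i=1}^l(-1)^id^i.
\]
On $\cF^l$, put $(\tau f)(z_0,\dots,z_l)=(-1)^lf(z_1,\dots,z_l,z_0)$ and $\cN=1+\tau+\dots+\tau^l$. We have the usual identities
\[
(1-\tau)\delta=\delta'(1-\tau),\qquad\cN\delta'=\delta\cN.
\]

The augmented chain complex of injective tuples in an infinite set is acyclic, since a cycle can be coned off from an element which it does not involve. Fixing $z_0=0$ shows that $(\cF,\delta')$ is acyclic. Translations act freely on tuples, so $(\cF,\delta)$ computes the cohomology of the group $\ZZ$. It is therefore exact in degrees $l\geq 2$.

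For $l\geq 1$, and with indices modulo $l+1$, put
\[
\Delta_i=z_{i+1}-z_i,\qquad\Pi=\prod_{i=0}^l\Delta_i,\qquad s_i=\frac{\Pi}{\prod_{a\neq i}(z_a-z_i)}\in\cF^l.
\]
We write $\sigma_l$ for the function $s_0\in\cF^l$. For $l\geq 2$, omitting $z_u$ multiplies $\Pi$ by $\Delta_{u-1}^{-1}+\Delta_u^{-1}$.
\end{constr}

\begin{lemm}\label{cyclic}
Let $j\geq 2$ be even. There are no $f\in\cF^j$ and $G\in\cF^{j-1}$ such that
\[
\delta f=0,\qquad\cN G=0,\qquad(1-\tau)f-\delta'G=\sigma_j.
\]
\end{lemm}

\begin{proof}
Put $\psi_j=\sum_{i=0}^j i\,s_i\in\cF^j$. We first prove, for even $j\geq 2$, that
\begin{equation}\label{three}
(1-\tau)\psi_j=-(j+1)\sigma_j,\qquad\delta'\sigma_{j-1}=-\sigma_j,\qquad\delta\psi_j=-\tfrac12\cN\sigma_{j+1}.
\end{equation}
In $\cF^l$ with $l\geq 2$, we have $\tau s_i=(-1)^ls_{i+1}$. Lagrange interpolation gives $\sum_is_i=\sum_iz_is_i=0$. The first identity follows.

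Fix $i$ and put $y_u=(z_u-z_i)/\Delta_{u-1}$. Then $y_i=0$, $y_{i+1}=1$ and $y_{l+1}=y_0$. For $u\neq i$, the function centred at $z_i$ of the tuple without $z_u$ is
\[
s_i\,(z_u-z_i)(\Delta_{u-1}^{-1}+\Delta_u^{-1})=s_i\,(y_u+y_{u+1}-1).
\]
The right-hand side vanishes for $u=i$, and its alternating sums telescope. For $l=j$ and $i=0$ we get
\[
\delta'\sigma_{j-1}=s_0\sum_{u=0}^j(-1)^u(y_u+y_{u+1}-1)=s_0\,(2y_0-1)=-\sigma_j.
\]
For $l=j+1$, the alternating sum over all $u$ is zero. In $d^u\psi_j$, the function centred at $z_i$ has coefficient $i$ if $u>i$, and $i-1$ if $u<i$. Hence
\begin{align*}
\delta\psi_j&=-\sum_is_i\sum_{u<i}(-1)^u(y_u+y_{u+1}-1)\\
&=\sum_{i\text{ odd}}s_i-\sum_is_i\,\frac{z_0-z_i}{\Delta_l}=-\frac12\sum_i(-1)^is_i.
\end{align*}
This proves \eqref{three}.

Now suppose that $f$ and $G$ exist, with $j$ minimal. Write $f=\delta h$. By \eqref{three}, the function $(1-\tau)h-G+\sigma_{j-1}$ is $\delta'$-closed. So it equals $\delta'e$ for some $e\in\cF^{j-2}$. Applying $\cN$ gives
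\[
\cN\sigma_{j-1}=\delta\cN e.
\]
If $j=2$, then $e$ is constant and the right-hand side is zero, whereas $\cN\sigma_1=2(z_0-z_1)$. If $j\geq 4$, then $f'=\cN e+2\psi_{j-2}$ satisfies $\delta f'=0$ and $(1-\tau)f'=-2(j-1)\sigma_{j-2}$. A multiple of $f'$, together with $G=0$, contradicts the minimality of $j$.
\end{proof}

\begin{thm}\label{nonzero}
We have $o_r\neq 0$ for all $r\geq n+2$.
\end{thm}

\begin{proof}
Otherwise we take the $b_S$ of Proposition~\ref{natural}. The coefficient of a word in $b_S$ does not depend on $S$, and it lies in the Arnold algebra on the letters of that word. Put
\begin{align*}
\alpha&=\kappa^{-1}\,b(0,1,\dots,n)\in A^{n-1}(\{0,\dots,n\}),\\
\beta&=\kappa^{-1}\,b(0,1,\dots,n-1,0)\in A^{n-1}(\{0,\dots,n-1\}).
\end{align*}
The form $\alpha$ is invariant under cyclic relabelling. By \eqref{div}, the cyclic relabellings of $\beta$ add up to zero.

On $\{0,\dots,l\}$, put $\eta_i=\omega_{i-1,i}-\omega_{i,i+1}$, with indices modulo $l+1$. For a form $\mu$ on $\{0,\dots,l-1\}$, let $\mu_{(i)}$ be its relabelling by the increasing injection which misses $i$. We apply \eqref{wordd} and Proposition~\ref{cocycle} to the words $(0,\dots,n+1)$ and $(0,\dots,n,0)$. This gives
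\begin{gather}
\sum_{i=0}^{n+1}\eta_i\,\alpha_{(i)}=0,\label{first}\\
(\omega_{n0}-\omega_{01})\,\alpha+\sum_{i=1}^{n}\eta_i\,\beta_{(i)}=\omega_{01}\cdots\omega_{0n}.\label{second}
\end{gather}

For a form of top weight $\mu\in A^l(\{0,\dots,l\})$, define $\Phi(\mu)\in\cF^l$ by
\[
dz_0\wedge\mu=\Phi(\mu)\,\frac{dz_0\wedge\dots\wedge dz_l}{\Pi}.
\]
The left-hand side does not change if we replace $dz_0$ by any $dz_a$. So $\Phi$ turns cyclic relabelling into $\tau$. The coefficient of $dz_i$ in $\eta_i$ is $\Delta_{i-1}^{-1}+\Delta_i^{-1}$. It follows that
\[
\Phi(\eta_i\,\mu_{(i)})=-(-1)^i\,d^i\Phi(\mu)
\]
for $\mu$ of top weight on $\{0,\dots,l-1\}$. We also have $\Phi(\omega_{01}\cdots\omega_{0n})=\sigma_n$.

Set $f=\Phi(\omega_{n0}\,\alpha)$ and $G=\Phi(\beta)$. Then $\cN G=0$ and $\Phi(\omega_{01}\alpha)=\tau f$. Equation \eqref{second} becomes
\[
(1-\tau)f-\delta'G=\sigma_n.
\]
Next, multiply \eqref{first} by $\omega_{n+1,0}$. The Arnold relations give
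\[
\omega_{n+1,0}\,\eta_0=\omega_{n+1,1}\,\eta_0,\qquad\omega_{n+1,0}\,\eta_{n+1}=\omega_{n0}\,\eta_{n+1}.
\]
We obtain $\sum_i\eta_i\,(\omega_{n0}\alpha)_{(i)}=0$, that is, $\delta f=0$. This contradicts Lemma~\ref{cyclic}.
\end{proof}

\section{Recap and proofs of the main theorems}\label{recap}

\begin{proof}[Proof of Theorem B$'$]
For $r\geq n+2$ this is Theorem~\ref{nonzero}. For $r\leq n+1$, the algebra $\Gg^m(r)$ is formal by \S\ref{problem} and Proposition~\ref{lowarity}. Then $o_r=0$ by Lemma~\ref{invariance}.
\end{proof}

\begin{proof}[Proof of Theorem A]
Proposition~\ref{atmosttwo} gives the upper bound. Let $4\mid n$. The operads $\Dn_n^{\QQ}$ and $\Xx_n$ are of $n$-Poisson type. The space $\Dn_n^{\QQ}(n+2)$ is formal, while $\Xx_n(n+2)$ is not, by Theorem~\ref{nonzero} and Lemma~\ref{invariance}. So the two operads are not weakly equivalent.
\end{proof}

\begin{proof}[Proof of Theorem B]
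The first assertion follows from \S\ref{problem} and Proposition~\ref{lowarity}. The implications (a)$\Rightarrow$(b)$\Rightarrow$(c) are clear. For a formal simply connected rational space of finite type, every automorphism of the cohomology algebra comes from a self-equivalence. Thus (c) implies (d). If (a) fails, then $\Pp\simeq\Xx_n$ by Theorem A. In that case (d) fails, by Theorem~\ref{nonzero} and Lemma~\ref{invariance}.
\end{proof}

\begin{proof}[Proof of Theorem A$'$]
We use the rational homotopy theory of operads \cite[\S\S II.10--12]{F}. The derived realization functor and the operadic Sullivan functor $\Omega^*_{\sharp}$ agree in each arity with the classical ones, for objects with cohomology of finite type. They therefore induce inverse bijections between the homotopy types of the cooperads $\Kk$ of the statement and those of the $\Lambda$-operads of $n$-Poisson type with a point in arity one. Two such $\Lambda$-operads are weakly equivalent if and only if they are so as operads \cite{FTW2}. Both classes of Theorem A contain such a $\Lambda$-operad, the second one by Construction~\ref{exotic}. The statement now follows from Theorems A and B.
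\end{proof}

\appendix
\section{Filtered models of diagrams}
The argument below is that of Halperin and Stasheff \cite{HS}. We include it to show that it applies to diagrams.

\begin{prop}\label{filtered}
Let $K$ be a diagram of dg-algebras on a small category, and let $\rho:(R,d)\to H^*(K)$ be a resolution of the form described in \S\ref{problem}. There are a twisted differential $D$ and a quasi-isomorphism $\pi:(R,D)\to K$ such that $[\pi u]=\rho u$ for all $u$ of resolution degree zero.
\end{prop}

\begin{proof}
Write $R_h$ for the part of resolution degree $h$. We construct $D$ so that $D-d$ lowers $h$ by at least two. Since $D$ has degree one, $D-d$ then lowers the weight. As $R$ is free, it suffices to define $Dx\in R(T_x)$ and $\pi x\in K(T_x)$ for each generator $x$.

For $h\leq 1$ we put $Dx=dx$. We choose $\pi x$ to be a representative of $\rho x$ if $h=0$, and a primitive of $\pi dx$ if $h=1$. Suppose that $D$ and $\pi$ are defined on the generators with $h\leq p$, where $p\geq 1$. We have the following property.

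\smallskip
$(*)$ \emph{A $D$-cocycle $u\in R_{\leq q}$, with $0\leq q<p$, has the form $Dv+u_0$ with $v\in R_{\leq q+1}$ and $u_0\in R_0$. If $\pi u$ is exact, we can take $u_0=0$.}
\smallskip

Indeed, the top component of $u$ is a $d$-cocycle, hence a $d$-coboundary if $q>0$, and we argue by induction on $q$. If $\pi u$ is exact, then $\rho u_0=0$, so $u_0\in dR_1=DR_1$.

Let $x$ be a generator with $h=p+1$. The element $D(dx)\in R_{\leq p-2}$ is a $D$-cocycle with exact image. By $(*)$ it equals $Dv$ with $v\in R_{\leq p-1}$, where we take $v=0$ if $p=1$. Choose $u_0\in R_0$ with $\rho u_0=[\pi(dx-v)]$. Put $Dx=dx-v-u_0$, and let $\pi x$ be a primitive of $\pi Dx$. This completes the induction.

The map $\pi$ is surjective in cohomology by its definition on $R_0$, and it is injective in cohomology by $(*)$.
\end{proof}

\end{document}
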